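\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\CS}{\mathsf{CS}}
\newcommand{\QCS}{\mathsf{QCS}}
\newcommand{\shape}{\mathsf{shape}}
\newcommand{\defn}[1]{\emph{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Connected components of quasicrystal skeletons]
{Connected components of quasicrystal skeletons:\\ Greene invariants and rigid words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The crystal skeleton is a graph on standard Young tableaux. Brauner, Daugherty, Mason and Schilling partition it into quasicrystal skeletons, one for each Young quasisymmetric Schur function, and determine when two adjacent tableaux lie in the same piece. The pieces need not be connected. We classify their connected components for every composition. Two tableaux, adjacent or not, lie in the same component exactly when an explicit list of Greene-type invariants agrees. Dual equivalence edges already connect each component, and the components are indexed by normal forms that we call rigid words. We deduce a necessary and sufficient condition on a composition for its quasicrystal skeleton to be connected.
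\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines the connected components of all quasicrystal skeletons.

The \defn{crystal skeleton} $\CS(\lambda)$ of Maas-Gari\'epy~\cite{MG} is the quotient of the crystal $B(\lambda)$ that identifies tableaux with the same standardization. Brauner, Corteel, Daugherty and Schilling~\cite{BCDS} described its edges and showed that they include the dual equivalence edges. Each standard Young tableau also has a composition shape $\alpha$, a rearrangement of $\lambda$. Brauner, Daugherty, Mason and Schilling~\cite{BDMS} call the subgraph induced on the tableaux of composition shape $\alpha$ the \defn{quasicrystal skeleton} $\QCS_\alpha$. Its character is the Young quasisymmetric Schur function indexed by $\alpha$~\cite{LMvW}.

Their main theorem \cite[Theorem 4.3]{BDMS} lists the edges of $\CS(\lambda)$ that join different quasicrystal skeletons. In other words, it decides whether two \emph{adjacent} tableaux lie in one connected component of some $\QCS_\alpha$. It does not describe the components that remain once those edges are cut. The graphs $\QCS_{3,1,3,1}$ and $\QCS_{4,2,1,2}$ are disconnected, and connectivity is obtained in \cite[\S4.4]{BDMS} by adding further edges. Disconnectedness also occurs for fibers of the key map~\cite{HL}, and it is the main obstacle in the positivity proofs of Mandelshtam, Niergarth and Singh~\cite{MNS}. Dual Knuth moves on composition tableaux were considered earlier in \cite{BLvW,Roberts}.

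We remove the adjacency hypothesis, with no restriction on $\alpha$. Our results are the following.
\begin{enumerate}
\item We give a complete invariant for the connected components of $\QCS_\alpha$, built from maximal unions of increasing subsequences (Theorem~\ref{thm.main}).
\item We index the components by explicit normal forms, and show that each component is connected by its dual equivalence edges (Theorem~\ref{thm.main}). For $\alpha=(3,1,\dots,3,1)$ the number of components is a Motzkin number (Corollary~\ref{cor.motzkin}).
\item We characterize the compositions for which $\QCS_\alpha$ is connected, by one inequality for each pair $i<j$ with $\alpha_i>\alpha_j$ (Theorem~\ref{thm.connected}).
\end{enumerate}
The invariants refine those of Greene~\cite{Greene}. To prove that they are complete, we use tropical Pl\"ucker relations and chamber sets, following ideas of \cite{BFZ,DKK}.

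In \S\ref{sec.CS} we translate crystal skeletons into words and reduce their edges to Knuth relations. The Greene functions are developed in \S\ref{sec.greene}. We state and prove the classification in \S\ref{sec.components}, and apply it to connectedness in \S\ref{sec.connected}.

\section{Crystal skeletons}
\label{sec.CS}

Connectivity always refers to the underlying undirected graph. Letters are positive integers, \emph{increasing} means strictly increasing, and we identify a finite set with its increasing word. For a vector $w$ we write $w(S)=\sum_{t\in S}w_t$. We abbreviate $S\cup\{t\}$ and $S\setminus\{t\}$ to $S+t$ and $S-t$.

\subsection{Column words}

We identify a standard Young tableau with its \defn{column word} $u=u_1\cdots u_n$, where $u_j$ is the column containing $j$. The words that arise are the \defn{lattice words}: each prefix has at least as many letters $c$ as letters $c+1$, for all $c$. We use the \defn{Knuth relations} in their reversed form
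\[
\textup{(K1)}\quad xzy\equiv zxy\quad(x<y\leqslant z),
\qquad\qquad
\textup{(K2)}\quad yzx\equiv yxz\quad(x\leqslant y<z).
\]
Knuth equivalence preserves the lattice property. It is compatible with deleting all $1$'s, and with deleting all letters above a bound. Every class contains a word whose $1$'s are adjacent. See \cite{Fulton} for these facts.

Given increasing words $A$ and $B$, list their letters together in weakly increasing order, with the letter of $B$ first in a tie. Letters of $B$ open a bracket and letters of $A$ close one. This \defn{pairs} some letters of $A$ with weakly smaller letters of $B$. The operator $f$ moves the largest unpaired letter of $A$ to $B$, and $e$ moves the smallest unpaired letter of $B$ to $A$. We write $f^{\max}$ and $e^{\max}$ for their largest defined powers.

Let $e_t,f_t$ act on positions $t,t+1$ of an $N$-tuple of increasing words. This gives an $\mathfrak{sl}_N$-crystal whose weight records the lengths. Its connected components are highest weight crystals, and two tuples lie in the same one exactly when their concatenations are Knuth equivalent~\cite{vL}. In particular, two such tuples can be brought to a common tuple by the $f_t$.

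In this language, an edge of $\CS(\lambda)$ replaces a factor $AB$ by $f(A,B)$, where $|A|=m+1$, $|B|=m\geqslant1$, and all of $B$ is paired. The positions $[i,i+2m]$ of the factor form the Dyck pattern interval of \cite{BCDS,BDMS}. The edges with $m=1$ are the Knuth relations. These are the \defn{dual equivalence edges}.

\subsection{Quasicrystal skeleton}

Read a lattice word $u$ from left to right, starting from the empty composition. A letter $1$ creates a new last row of length $1$. A letter $c>1$ lengthens the last row of length $c-1$. The resulting composition $\shape(u)$ is the shape of the Young composition tableau of $u$; see \cite[\S3]{BDMS}. Thus $\QCS_\alpha$ is the subgraph induced on the words of shape $\alpha$. Row $r$ begins at the $r$-th letter $1$, and the rule shows that
\begin{equation}
\label{eq.overtake}
\text{once a row is at least as long as some earlier row, it remains so.}
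\end{equation}
Let $\sigma_r$ sort the parts in positions $r,r+1$ into weakly increasing order.

\begin{lemma}
\label{lem.elementary}
Every Knuth relation other than $121\equiv112$ preserves the shape of a lattice word. If the displayed $1$'s are the $r$-th and $(r+1)$-st, then $\shape(p\,112\,q)=\sigma_r\,\shape(p\,121\,q)$.
\end{lemma}

\begin{proof}
Letters differing by at least two act by commuting operations, so assume $z=x+1$. Both sides of (K1) bring the same row to length $x$, and lengthen the last two among this row and the old rows of length $x$. In (K2) with $x>1$, the second $x$ acts on an earlier row than the first. It therefore does not affect the row chosen by $x+1$, and conversely.

Finally, $121$ appends $(2,1)$ while $112$ appends $(1,2)$. Every later letter commutes with $\sigma_r$. If the two parts are sorted this is \eqref{eq.overtake}. Otherwise it holds because exchanging distinct adjacent parts keeps equal parts in order.
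\end{proof}

\begin{lemma}
\label{lem.descent}
Let $pABq$ be a lattice word of shape $\gamma$, where $A$ and $B$ are increasing and contain the $r$-th and $(r+1)$-st $1$'s. If $\gamma_r>\gamma_{r+1}$, then for some $c\geqslant2$ we have $[1,c]\subseteq A$, $[1,c-1]\subseteq B$ and $c\notin B$. In particular $c$ is unpaired.
\end{lemma}

\begin{proof}
Let $a,b$ be maximal with $[1,a]\subseteq A$ and $[1,b]\subseteq B$. After $pA[1,b]$ has been read, rows $r$ and $r+1$ have lengths $a$ and $b$. By \eqref{eq.overtake} we have $a>b$. Take $c=b+1$.
\end{proof}

\begin{proposition}
\label{prop.edge}
Let $u=pABq$ be a lattice word of shape $\gamma$ and let $u'=pA'B'q$, where $(A',B')=f(A,B)$. Suppose $p$ has $r-1$ letters $1$. If $1\in A\cap B$, exactly one letter of $A$ is unpaired, and $\gamma_r>\gamma_{r+1}$, then $\shape(u')=\sigma_r\gamma$. In every other case, $u$ and $u'$ are joined by Knuth relations through words of shape $\gamma$.
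\end{proposition}

\begin{proof}
If $AB$ contains at most one $1$, apply Lemma~\ref{lem.elementary} to Knuth relations leading from $AB$ to $A'B'$. So let $A=1A_0$ and $B=1B_0$. If $A$ has at least two unpaired letters, then $f$ moves the same letter in $(A_0,B)$ as in $(A,B)$, and we are in the previous case.

Suppose $A$ has one unpaired letter, and write $A'=1A_0'$ and $B'=1B_0'$. Moving the second $1$ to the left by (K2) takes $u$ to $u_0=p\,11A_0B_0q$. Only the last step can be $121\to112$. By Lemma~\ref{lem.elementary} and \eqref{eq.overtake}, $\shape(u_0)=\sigma_r\gamma$, and the shape is constant along the way if $\sigma_r\gamma=\gamma$. In the same way $u'$ leads to $u_0'=p\,11A_0'B_0'q$. Here the shape is constant by Lemma~\ref{lem.descent}, since all of $A'$ is paired. Relations involving no $1$ join $u_0$ to $u_0'$.
\end{proof}

\begin{remark}
Thus the edge labeled $[i,i+2m]$ leaves $\QCS_\alpha$ exactly when $i$ and $i+m+1$ lie in the first column, in rows $r$ and $r+1$ with $\alpha_r>\alpha_{r+1}$. By Lemma~\ref{lem.descent} this is equivalent to \cite[Theorem 4.3]{BDMS}. What we need beyond that theorem is the last sentence of Proposition~\ref{prop.edge}.
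\end{remark}

\section{Greene functions}
\label{sec.greene}

Let $u=u_1\cdots u_n$ be any word with $\ell$ letters $1$, numbered from left to right.

\begin{definition}
An \defn{$S$-system}, for $S\subseteq[\ell]$, is a family of disjoint increasing subsequences of $u$, one starting at the $t$-th $1$ for each $t\in S$. The \defn{Greene function} $g_u(S)$ is the largest total length of an $S$-system.
\end{definition}

Replacing an element of $S$ by a smaller index outside $S$ cannot decrease $g_u$. If $u$ is a lattice word of shape $\gamma$, its rows give
\begin{equation}
\label{eq.rows}
g_u(S)\geqslant\gamma(S)\qquad\text{and}\qquad g_u([\ell])=n.
\end{equation}

A \defn{height function} for $S$ is a map $N\colon[0,\ell]\to\mathbb Z$ such that $N(t)-N(t-1)$ is $1$ for $t\in S$ and $0$ otherwise. Given height functions for $U$ and $V$, their maximum and minimum are height functions for sets $U\vee V$ and $U\wedge V$. These sets depend on the additive constants chosen. The next relations are of the type known for planar flows~\cite{DKK}; we include a proof.

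\begin{lemma}
\label{lem.plucker}
The function $g=g_u$ has the following properties.
\begin{enumerate}
\item $g(U)+g(V)\leqslant g(U\vee V)+g(U\wedge V)$ for every choice of height functions.
\item $g(U\cup V)+g(U\cap V)\leqslant g(U)+g(V)$.
\item For $i<j<k$ outside $X$,
\[
g(X+i+k)+g(X+j)=\max\{g(X+i+j)+g(X+k),\ g(X+j+k)+g(X+i)\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Consider integer arrays $H(a,c)$, for $0\leqslant a\leqslant n$ and $1\leqslant c\leqslant\max u$, that weakly increase in $a$, weakly decrease in $c$, and are constant on the side $a=0$. Say that $H$ has \emph{boundary} $S$ if $H(a,1)-H(a-1,1)$ equals $1$ at the positions of the $1$'s indexed by $S$, and $0$ elsewhere. The \emph{value} of $H$ is
\[
\sum_{a=1}^n\min\{1,\ H(a,u_a)-H(a-1,u_a)\}.
\]
Then $g(S)$ is the largest value of an array with boundary $S$. Indeed, given an $S$-system, let $H(a,c)$ count its members having a letter $\geqslant c$ in the first $a$ positions. Every position of the system then contributes to the value. Conversely, normalize $H(0,\cdot)=0$ and give each contributing position $a$ the label $H(a,u_a)$. By monotonicity, positions with equal labels carry increasing letters, so the labels define an $S$-system.

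Given arrays $H,H'$, exchange their entries on a union $K$ of connected components of the subgraph $\{H>H'\}$ of the grid. On an edge with exactly one end in $K$, the new arrays agree with $\min(H,H')$ and $\max(H,H')$. Their increments along that edge lie between the old increments and have the same sum. Hence the new arrays satisfy the same conditions. Since $\min\{1,\cdot\}$ is concave, their total value is at least the old one. Taking $K=\{H>H'\}$ proves (1).

For (2) it suffices to show $g(X+i+j)+g(X)\leqslant g(X+i)+g(X+j)$. This is (1) with initial heights $0$ and $1$. The inequality $\geqslant$ in (3) is (1) for $X+i+j$ and $X+k$ with initial heights $0,1$, and for $X+j+k$ and $X+i$ with initial heights $0,0$.

For the reverse inequality, take optimal arrays $H$ for $X+i+k$ and $H'$ for $X+j$, both zero at $a=0$. Along the side $c=1$, the difference $H-H'$ equals $0,1,0,1$ on four successive arcs. If the second and fourth arcs lie in different components of $\{H>H'\}$, exchange on the component of the second. This gives boundaries $X+j+k$ and $X+i$. Otherwise, by planarity, the first and third arcs lie in different components of the complement $\{H'+1>H\}$. Exchanging $H'+1$ and $H$ on the component of the third gives boundaries $X+i+j$ and $X+k$.
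\end{proof}

Greene's argument for Knuth invariance applies to $g_u$ except in one case.

\begin{lemma}
\label{lem.knuth}
Let $u'$ arise from $u$ by replacing the left side of \textup{(K1)} or \textup{(K2)} by the right side. Then $g_u=g_{u'}$ unless the relation is $yz1\to y1z$. In that case, let the last $1$ of the factor be the $r$-th $1$ of $u$. Then $g_u\leqslant g_{u'}$, and $g_u(S)<g_{u'}(S)$ implies that $r\in S$ and that
\begin{enumerate}
\item if $y=1$, then $r-1\notin S$;
\item if $y>1$, then $g_u(S-r+t)\geqslant g_{u'}(S)+1$ for every $t<r$ outside $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two words differ by transposing $x$ and $z$. So a system in one word is a system in the other unless it has a member $C=C^-xzC^+$. Suppose another member $D^-yD^+$ uses $y$. Replace the two by $C^-xyD^+$ and $D^-zC^+$ in case (K1), and by $C^-xD^+$ and $D^-yzC^+$ in case (K2). The starting points are unchanged.

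Suppose $y$ is unused. In $C$, replace $z$ by $y$ in case (K1), and replace $x$ by $y$ in case (K2) with $x>1$. There remains $yz1\to y1z$ with $C=1zC^+$ in $u'$, so that $r\in S$. If $y=1$, then $r-1\notin S$ because $y$ is unused. If $y>1$, replace $C$ by the $t$-th $1$ followed by $yzC^+$.
\end{proof}

\section{Components of quasicrystal skeletons}
\label{sec.components}

Fix a composition $\alpha=(\alpha_1,\dots,\alpha_\ell)$ of $n$. We define the invariants and the normal forms in \S\ref{ss.definitions}, state the main theorem in \S\ref{ss.statement}, and prove it in \S\ref{ss.proof}.

\subsection{Definition of Greene data and rigid words}
\label{ss.definitions}

Cut $[\ell]$ into intervals, called \defn{blocks}, after each $r$ with $\alpha_r>\alpha_{r+1}$. For $S\subseteq[\ell]$, set
\[
d^S_t=\#\{\text{blocks that precede the block of $t$ and are not contained in $S$}\}.
\]

\begin{definition}
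\label{def.datum}
Let $u$ be a lattice word with $\ell$ letters $1$, and put $S_0=\emptyset$. For $k=1,\dots,\ell$, let $t_k$ be the least $t\notin S_{k-1}$ that maximizes
\[
g_u(S_{k-1}+t)+d^{S_{k-1}}_t,
\]
and put $S_k=S_{k-1}+t_k$. The \defn{Greene datum} of $u$ consists of the permutation $(t_1,\dots,t_\ell)$ and the numbers $g_u([1,t]\cup S_k)$ for $0\leqslant t,k\leqslant\ell$.
\end{definition}

A lattice word is \defn{admissible} if its shape arises from $\alpha$ by permuting parts within blocks. A \defn{run word} is a lattice word $R_1\cdots R_\ell$ in which every \defn{run} $R_t$ is increasing and begins with $1$.

\begin{definition}
\label{def.rigid}
For $s\geqslant0$, the \defn{$s$-th test} of a run word starts from a set $B$ of $s$ letters, larger than all letters of the word. We call $B$ the \defn{carrier}. For $t=1,\dots,\ell$:
\begin{enumerate}
\item if $t$ begins a block, remove the letter $1$ from $B$ if it is present;
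\item form the pairing of $(B,R_t)$; the test fails if the $1$ of $R_t$ is paired but another letter of $R_t$ is not;
\item replace each paired letter of $B$ by its partner in $R_t$.
\end{enumerate}
An admissible run word is \defn{rigid} if no test fails.
\end{definition}

For $s\geqslant n$ every letter of every run is paired, so only finitely many tests are needed. Rigid words are modeled on the frank words of Lascoux and Sch\"utzenberger; see \cite[Appendix A.5]{Fulton}.

\subsection{Characterization of the components}
\label{ss.statement}

\begin{theorem}
\label{thm.main}
Let $\alpha$ be any composition. For vertices $u,u'$ of $\QCS_\alpha$, the following are equivalent:
\begin{enumerate}
\item $u$ and $u'$ lie in the same connected component of $\QCS_\alpha$;
\item $u$ and $u'$ are joined by a path of dual equivalence edges in $\QCS_\alpha$;
\item $u$ and $u'$ have the same Greene datum.
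\end{enumerate}
The connected components of $\QCS_\alpha$ are in bijection with the rigid words. A vertex of the component of a rigid word is obtained by applying the $f_t$, with $t$ and $t+1$ in one block, until none applies.
\end{theorem}

\begin{example}
Let $\alpha=(3,1,3,1)$, with blocks $\{1\},\{2,3\},\{4\}$. The words $12311231$ and $12112313$ both have shape $\alpha$ and $t_1=2$. At the second step, the quantities to be maximized for $t=1,3,4$ are $6,5,6$ for the first word and $6,6,7$ for the second. So $t_2=1$ and $t_2=4$ respectively, and the words lie in different components. The two rigid words are $123\,123\,1\,1$ and $12\,123\,1\,13$.
\end{example}

\begin{corollary}
\label{cor.motzkin}
If $\alpha=(3,1,3,1,\dots,3,1)$ has $2k$ parts, then the number of connected components of $\QCS_\alpha$ is the Motzkin number $M_k$, which equals $1,2,4,9,21,\dots$ for $k=1,2,3,4,5,\dots$.
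\end{corollary}

\begin{proof}
By \eqref{eq.overtake}, in a word of shape $\alpha$ each row of length $3$ receives its $2$ before the next row begins. Hence in a rigid word every block but the last contains exactly one $2$, and the last contains none. No $e_t$ applies within a block (see \eqref{eq.highest} below). So the first block reads $12$ or $123$, the last reads $1$ or $13$, and each other block reads $12\,1$, $123\,1$, $13\,12$ or $123\,13$.

For $1\leqslant a\leqslant k$, let $x_a\in\{0,1\}$ count the runs $123$ in block $a$, and let $y_a\in\{0,1\}$ count the runs $13$ in block $a+1$. For such words a test fails exactly when the carrier $\{2\}$ meets a run $13$. A one-letter carrier enters block $a+1$ as $\{2+x_a\}$, and is not changed by a run $123$. Thus all tests succeed exactly when $y_a\leqslant x_a$ for all $a$. The word is an admissible lattice word exactly when the steps $1-x_a-y_a$ have nonnegative partial sums and total zero. This is a bijection with Motzkin paths of length $k$.
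\end{proof}

\subsection{Proof of Theorem~\ref{thm.main}}
\label{ss.proof}

On words with $\ell$ letters $1$, let $\sim$ be generated by all Knuth relations, except those $1z1\equiv11z$ whose two $1$'s belong to different blocks. By Lemma~\ref{lem.elementary}, $\sim$ preserves admissibility. A \defn{class} will mean a $\sim$-class of admissible words. There are four steps.
\begin{enumerate}
\item Classes correspond to connected components (\S\ref{sss.classes}).
\item Every class contains a rigid word (\S\ref{sss.existence}).
\item The Greene datum is constant on each class (\S\ref{sss.invariance}).
\item A rigid word is determined by its Greene datum (\S\ref{sss.recovery}).
\end{enumerate}

\subsubsection{Classes and components}
\label{sss.classes}

\begin{lemma}
\label{lem.classes}
The words of shape $\alpha$ in a class form one connected component of $\QCS_\alpha$.
\end{lemma}

\begin{proof}
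In a word of shape $\alpha$, two adjacent $1$'s belong to the same block, by \eqref{eq.overtake}. Hence, by Proposition~\ref{prop.edge}, every component lies in a class.

Next suppose that two words of shape $\alpha$ differ in Knuth equivalent factors whose $1$'s all belong to one block. Split these factors into single letters, and bring the two tuples to a common one by the $f_t$. The exceptional case of Proposition~\ref{prop.edge} never occurs, so the words lie in one component.

For an admissible word $u$ and each block, take the factor running from the first to the last $1$ of the block. Replace it by a fixed representative of its Knuth class in which the $1$'s are adjacent. The result $u^\circ\sim u$ has shape $\alpha$, by \eqref{eq.overtake}. A generating relation $u\sim u'$ takes place inside a maximal factor whose $1$'s belong to one block. Then $u^\circ$ and $u'^\circ$ differ as in the previous paragraph, so they lie in one component. The same paragraph, used one block at a time, connects $u$ to $u^\circ$ when $u$ has shape $\alpha$.
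\end{proof}

\subsubsection{Existence of rigid words}
\label{sss.existence}

Let $n_t(u)$ be the length of the suffix of $u$ that begins at its $t$-th $1$. Call $u$ \defn{minimal} if $(n_\ell,\dots,n_1)$ is lexicographically least among the words equivalent to $u$ under $\sim$.

\begin{lemma}
\label{lem.existence}
A minimal admissible word $u$ is rigid.
\end{lemma}

\begin{proof}
Suppose an increasing factor $A$ beginning with the $t$-th $1$ is followed by a letter $y$ with $1<y\leqslant\max A$. Applying $f^{\max}$ to $(A,\{y\})$ puts one letter in front of that $1$. This decreases $n_t$ and fixes $n_{t+1},\dots,n_\ell$, which is impossible. So $u=R_1\cdots R_\ell$ is a run word.

Let $B_0$ be an initial carrier. Deleting its letters respects $\sim$, so $B_0u$ is minimal too. We show by induction that $B_0u\sim pBR_t\cdots R_\ell$ for some $p$, where $B$ is the carrier that meets $R_t$. If $B$ contains a $1$, that $1$ belongs to the block of $t$. So applying $e$ or $f$ to $(B,R_t)$ respects $\sim$.

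If the test failed at $t$, then $e$ would move a letter other than $1$ out of $R_t$ and decrease $n_t$. Therefore either all of $R_t$ is paired, or its $1$ is unpaired, in which case all of $B$ is paired. The next carrier is the second word of $f^{\max}(B,R_t)$ in the first case, and of $e^{\max}(B,R_t)$ in the second. A $1$ removed from the carrier is absorbed into $p$. This completes the induction.
\end{proof}

\subsubsection{Invariance of the Greene datum}
\label{sss.invariance}

Call $S\subseteq[\ell]$ \defn{left-justified} if it meets every block in an initial segment.

Suppose $u\to u'$ is a relation $yz1\to y1z$ with $y>1$ between lattice words, moving the $r$-th $1$. Write $g=g_u$, $g'=g_{u'}$ and $\Delta=g'-g\geqslant0$. Both $g$ and $g'$ are restrictions of the Greene function of the word with $y1z1$ in place of this factor. Apply Lemma~\ref{lem.plucker}(1) to that word, with height functions vanishing at $r-1$. For $r\in U$ and any $V$ we get
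\begin{equation}
\label{eq.mixed}
g'(U)+g(V)\leqslant g'(U\vee V)+g(U\wedge V).
\end{equation}
In particular,
\begin{equation}
\label{eq.monotone}
\Delta(U)\leqslant\Delta(V)\qquad\text{if }r\in U\cap V,\quad U\setminus V\subseteq[1,r],\quad V\setminus U\subseteq[r,\ell].
\end{equation}
Taking $V=[\ell]$ and using \eqref{eq.rows}, we see that $\Delta(U)=0$ whenever $[1,r]\subseteq U$.

\begin{lemma}[Stability Lemma]
\label{lem.stability}
Let $Z$ be left-justified. Let $h\in\mathbb R^\ell$ be constant on blocks, with $h_t-h_r<1$ whenever $t<r$ and $[t+1,r-1]\subseteq Z$. If $Z$ maximizes $g_u(S)-h(S)$ for one word $u$ of a class, then it does so for all of them, and $g_u(Z)$ is constant on the class.
\end{lemma}

\begin{proof}
The maximum is always attained at a left-justified set. By Lemma~\ref{lem.knuth}, only the relations $yz1\to y1z$ with $y>1$ can change the Greene function on such sets. Consider one, with the notation above. If $\Delta(U)>0$, then $r\in U$ and there is a largest $t<r$ outside $U$. By Lemma~\ref{lem.knuth}(2),
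\begin{equation}
\label{eq.jump}
(g-h)(U-r+t)>(g'-h)(U)\qquad\text{provided that }[t+1,r-1]\subseteq Z.
\end{equation}
Taking $U=Z$ shows that $\Delta(Z)=0$ if $Z$ maximizes either $g-h$ or $g'-h$. Since $g\leqslant g'$, it follows that if $Z$ maximizes $g'-h$, then it maximizes $g-h$.

Conversely, suppose $Z$ maximizes $g-h$, with maximum $M$, while $(g'-h)(S)>M$ for some $S$. Then $r\in S$. Put $U=S\vee Z$. Since $h(S)+h(Z)=h(U)+h(S\wedge Z)$, inequality \eqref{eq.mixed} gives $(g'-h)(U)>M$, so $\Delta(U)>0$. The height function of $U$ is at least that of $Z$, and they agree at $r-1$. Thus $[t+1,r-1]\subseteq U$ forces $[t+1,r-1]\subseteq Z$. Now \eqref{eq.jump} contradicts the definition of $M$.
\end{proof}

We apply this to sets supplied by the tests. Let $v=R_1\cdots R_\ell$ be rigid and put $w_t=|R_t|$. In the $s$-th test, let $h^s_t$ be the size of the carrier meeting $R_t$, and let $Z^s$ be the set of $t$ for which the $1$ of $R_t$ is unpaired. Once a $1$ has been paired, the carrier contains a $1$ until the block ends. Therefore $Z^s$ is left-justified, and
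\begin{equation}
\label{eq.levels}
Z^s=\{t\mid w_t>h^s_t\},\qquad h^s_t=s-d^{Z^s}_t.
\end{equation}
These equations determine $Z^s$ and $h^s$ from $w$, one block at a time. We have $Z^0=[\ell]$, and $Z^s=\emptyset$ for large $s$.

By \eqref{eq.levels}, $h^{s-1}=h^s-1$ up to and including the first block, if any, that is contained in $Z^{s-1}$ but not in $Z^s$. After that block, $h^{s-1}=h^s$. Hence $Z^s\subseteq Z^{s-1}$ and
\begin{equation}
\label{eq.tied}
w_t=h^s_t=h^{s-1}_t+1\qquad\text{for }t\in Z^{s-1}\setminus Z^s.
\end{equation}
List the sets $Z^{s-1}\setminus Z^s$ for decreasing $s$, each in increasing order. Call the result $t_1,\dots,t_\ell$ and put $S_k=\{t_1,\dots,t_k\}$. These sets are left-justified. Moreover $d^{S_{k-1}}=d^{Z^s}$ when $t_k\in Z^{s-1}\setminus Z^s$, since only the last element of this difference can complete a block. The next proposition shows that the notation agrees with Definition~\ref{def.datum}.

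\begin{proposition}
\label{prop.invariance}
Let $v$ be rigid and let $u\sim v$.
\begin{enumerate}
\item For all $s$ and $S$, we have $g_u(S)-h^s(S)\leqslant w(Z^s)-h^s(Z^s)$.
\item For all $t$ and $k$, we have $g_u([1,t]\cup S_k)=g_v([1,t]\cup S_k)$ and $g_u(S_k)=w(S_k)$.
\item For $j\notin S_{k-1}$ and $d=d^{S_{k-1}}$, we have $g_u(S_{k-1}+j)+d_j\leqslant w(S_k)+d_{t_k}$, with strict inequality if $j<t_k$.
\end{enumerate}
In particular, $u$ and $v$ have the same Greene datum, with permutation $(t_1,\dots,t_\ell)$.
\end{proposition}

\begin{proof}
Fix $s$, and write $Z=Z^s$ and $h=h^s$. The successive partners of one element of the carrier form a weakly decreasing subsequence of $v$. So an increasing subsequence that starts in $R_t$ contains at most $h_t$ letters that are paired in the test. There are $w(Z)-h(Z)$ unpaired letters, among them the $1$'s indexed by $Z$. Hence
\[
g_v(S)-h(S)\leqslant w(Z)-h(Z)-|Z\setminus S|.
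\]
The runs show that $g_v(S)\geqslant w(S)$, so $g_v(Z)=w(Z)$.

For a weakly increasing map $\psi$ from $\{0,\dots,\ell\}$ to the real interval $[0,1]$, put $h^\psi_t=h_t+\psi(d^Z_t)$. The last display gives
\begin{equation}
\label{eq.psi}
g_u(S)-h^\psi(S)\leqslant w(Z)-h^\psi(Z)
\end{equation}
for $u=v$. If $t<r$ and $[t+1,r-1]\subseteq Z$, then $d^Z_r-d^Z_t\leqslant1$. So Lemma~\ref{lem.stability} applies to $h^\psi$ when $\psi$ is strictly increasing. It gives $g_u(Z)=w(Z)$ and \eqref{eq.psi} for all $u\sim v$. By continuity, \eqref{eq.psi} then holds for every weakly increasing $\psi$. The case $\psi=0$ is (1).

Now let $t_k\in Z^{s-1}\setminus Z^s$. By (1) and \eqref{eq.tied}, $g_v(S_k)=w(S_k)$. The sets in (2) are left-justified, so it remains to show that $\Delta$ vanishes on those that contain $r$. We know that $\Delta$ vanishes on $Z^s$ and $Z^{s-1}$. For $U=S_k$, apply \eqref{eq.monotone} with $V=Z^{s-1}$ if $r\leqslant t_k$, and with $V=Z^s$ if $r>t_k$. For $U=[1,t]\cup S_k$, either $r\leqslant t$ and $[1,r]\subseteq U$, or \eqref{eq.monotone} applies with $V=S_k$. This proves (2).

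By \eqref{eq.levels} and \eqref{eq.tied}, the inequality in (3) reads $g_u(S_{k-1}+j)\leqslant w(S_{k-1})+h^s_j$, and it follows from (1). Suppose $j<t_k$. Then $j\notin Z^{s-1}$, so $j$ lies in an earlier block than $t_k$, and $d^{Z^{s-1}}_j<d^{Z^{s-1}}_{t_k}$. Apply \eqref{eq.psi} for $s-1$, where $\psi$ is $0$ below $d^{Z^{s-1}}_{t_k}$ and $1$ from there on. Then $h^\psi=w$ on $Z^{s-1}\setminus S_{k-1}$, while $h^\psi_j=h^s_j-1$. This improves the bound by one.
\end{proof}

\subsubsection{Recovering a rigid word}
\label{sss.recovery}

\begin{lemma}
\label{lem.recovery}
A rigid word $v=R_1\cdots R_\ell$ is determined by its Greene datum.
\end{lemma}

\begin{proof}
Write $g=g_v$. The datum determines $w$, because $g(S_k)=w(S_k)$. We also have $g([t,\ell])=w([t,\ell])$, and $g(S)\geqslant w(S)$ for all $S$. So Lemma~\ref{lem.plucker}(2) gives $g([t,\ell]\cup S_k)=w([t,\ell]\cup S_k)$. Thus $g$ is known on all the sets $[1,t]\cup S_k$ and $[t,\ell]\cup S_k$.

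Start from $(t_1,\dots,t_\ell)$. By adjacent transpositions, move $1$ to the first place, then $2$ to the second, and so on. The sets of initial entries of the permutations that occur have the form $[1,t]\cup S_k$. Moving instead $\ell$ to the first place, then $\ell-1$ to the second, and so on, produces sets of the form $[t,\ell]\cup S_k$. Every pair is transposed in exactly one of the two processes. Together they form a maximal chain in the weak order, and $g$ is known on all its \emph{chamber sets}, that is, the sets of initial entries of its permutations.

Any two maximal chains are related by commutation and braid moves. A commutation move keeps the chamber sets. A braid move exchanges $X+j$ and $X+i+k$ for some $i<j<k$, and the other four sets in Lemma~\ref{lem.plucker}(3) are chamber sets of both chains. Every subset of $[\ell]$ is a chamber set of some chain. Hence $g$ is determined everywhere.

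Finally, let $\mu$ be the partition shape of the tableau with column word $R_1\cdots R_t$. For $j\leqslant t$,
\[
g([1,j]\cup[t+1,\ell])=\mu_1+\dots+\mu_j+w([t+1,\ell]).
\]
Indeed, $j$ increasing subsequences use each letter value at most $j$ times, and the bound is attained by the first $j$ rows of that tableau together with the later runs. So all these shapes are known, and they determine the runs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Proposition~\ref{prop.edge} shows that (1) and (2) are equivalent. By Lemma~\ref{lem.existence}, Proposition~\ref{prop.invariance} and Lemma~\ref{lem.recovery}, each class contains exactly one rigid word, and two admissible words are equivalent exactly when their Greene data agree. Lemma~\ref{lem.classes} now gives the equivalence with (3) and the bijection. The $f_t$ within blocks preserve the class and the property of being a run word. When none applies, the shape is $\alpha$ by Lemma~\ref{lem.descent}.
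\end{proof}

By uniqueness, every rigid word is minimal. Consequently,
\begin{equation}
\label{eq.highest}
\text{no $e_t$ with $t$ and $t+1$ in one block applies to a rigid word.}
\end{equation}

\section{Connectedness of the quasicrystal skeleton}
\label{sec.connected}

We now decide when there is only one rigid word.

\subsection{Characterization of connected quasicrystal skeletons}

Let $i<j$ with $\alpha_i>\alpha_j$. A \defn{chain} from $i$ to $j$ with $L$ steps is a sequence $i=x_0<\dots<x_L=j$ with $\alpha_{x_0}>\dots>\alpha_{x_L}$. Let $L(i,j)$ be the largest number of steps in such a chain.

Let $P(i,j)$ be the largest $p\geqslant1$ with the following property: one can choose $p-1$ blocks strictly between the blocks of $i$ and $j$ so that, for each $a$, the $a$-th of them from the right has a part at most $\alpha_j+a$.

\begin{theorem}
\label{thm.connected}
The quasicrystal skeleton $\QCS_\alpha$ is connected if and only if
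\begin{equation}
\label{eq.criterion}
L(i,j)\geqslant\min\{\alpha_i-\alpha_j,\ P(i,j)\}\qquad\text{for all $i<j$ with $\alpha_i>\alpha_j$.}
\end{equation}
\end{theorem}

\begin{example}
For $(3,1,3,1)$ and $(4,2,1,2)$ we have $L(1,4)=1$ and $P(1,4)=\alpha_1-\alpha_4=2$. This accounts for the two examples of \cite{BDMS}. The graph $\QCS_{4,2,1,3,1}$ is disconnected because $L(1,5)=2$ and $P(1,5)=\alpha_1-\alpha_5=3$. On the other hand, $\QCS_{4,1,3,1}$ and $\QCS_{4,2,4,3,1}$ are connected. Condition \eqref{eq.criterion} holds for all partitions and for all compositions with at most three parts. It is unchanged when a constant is added to every part.
\end{example}

\subsection{Proof of Theorem~\ref{thm.connected}}

Let $t\mapsto\bar t$ reverse each block, and put $\beta_t=\alpha_{\bar t}$. Every admissible word has $n_t\geqslant\beta([t,\ell])$. So
\[
v_0=[1,\beta_1]\cdots[1,\beta_\ell]
\]
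is minimal, and hence rigid. By Theorem~\ref{thm.main}, $\QCS_\alpha$ is connected exactly when $v_0$ is the only rigid word.

\subsubsection{Necessity}

Suppose \eqref{eq.criterion} fails for $(i,j)$. Put $L=L(i,j)$ and $m=\alpha_i-\alpha_j-L\geqslant1$. We construct a run word $u=R_1\cdots R_\ell$ of shape $\alpha$ with
\begin{equation}
\label{eq.transfer}
|R_i|=\alpha_i-m,\qquad|R_j|=\alpha_j+m,\qquad|R_t|=\alpha_t\quad(t\neq i,j).
\end{equation}
Outside $[i,j]$ take $R_t=[1,\alpha_t]$. Take $R_i=[1,\alpha_j+L]$ and postpone the letters $C=[\alpha_j+L+1,\alpha_i]$. For $t=i+1,\dots,j-1$, with $a=\alpha_t$, proceed as follows.
\begin{itemize}
\item If $a+1\notin C$, take $R_t=[1,a]$ and keep $C$.
\item Otherwise let $c$ be least with $[c+1,a+1]\subseteq C$. Take $R_t=[1,a+1]-c$, and lower these letters of $C$ to $[c,a]$.
\end{itemize}
Finish with $R_j=[1,\alpha_j]\cup C$.

We claim that $\min C\geqslant\alpha_j+2$ throughout. If a letter has been lowered $\delta$ times and now equals $x$, then there is a chain with $\delta$ steps from $i$ to an index already treated, whose part is at least $x$. Indeed, the letters of $[c+1,a+1]$ have been lowered equally often, and the chain for $a+1$ extends to $t$. A letter reaching $\alpha_j+1$ would have $\delta\geqslant L$, and its chain would extend to $j$. This contradicts the definition of $L$.

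At each step, let $C'$ be the new value of $C$. Then $R_tC'$ acts on compositions in the same way as $C\,[1,a]$. For instance, in the second case the new row receives $[1,c-1]$ and later $[c,a]$. The old rows receive the letters of $C$, in an order that differs only by commuting letters at distance at least two. Likewise $R_j$ acts as $C\,[1,\alpha_j]$. So $u$ is a lattice word of shape $\alpha$ satisfying \eqref{eq.transfer}.

Next define $h$, constant on blocks, starting from $h_j=\alpha_j+m-1$. On moving one block to the left from a value $y$, use $y+1$ if the new block has a part at most $y+1$, and use $y$ otherwise. This is consistent with \eqref{eq.levels} for $w=\beta$, so $h$ extends to one of the vectors $h^s$ of $v_0$. Since $P(i,j)\geqslant L+1$ and $h_j\geqslant\alpha_j$, the value is at least $h_j+L=\alpha_i-1$ just before we enter the block of $i$. Hence $h_i\geqslant\alpha_i$.

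The set $Y=\{t\mid\alpha_t>h_t\}$ therefore contains neither $i$ nor $j$, and \eqref{eq.transfer} gives
\[
g_u(Y+j)-h(Y+j)\geqslant\alpha(Y)-h(Y)+1=\beta(Z^s)-h(Z^s)+1.
\]
By Proposition~\ref{prop.invariance}(1), $u\not\sim v_0$. So $\QCS_\alpha$ is disconnected.

\subsubsection{Two lemmas on run words}

\begin{lemma}
\label{lem.delete}
Let $u=R_1\cdots R_\ell$ be a run word of shape $\gamma$. Suppose that $|R_t|=\gamma_t$ for $t\in U$ and that $g_u(U)\leqslant\gamma(U)$. Then there is a run word with shape $(\gamma_t)_{t\notin U}$ and run lengths $(|R_t|)_{t\notin U}$.
\end{lemma}

\begin{proof}
Whenever $t\in U$ and $t+1\notin U$, apply $f_t^{\max}$ and replace $U$ by $U-t+(t+1)$. The result is again a run word. The new $(t+1)$-st run is at least as long as the old $t$-th run. The shape changes by $\sigma_t$, by Proposition~\ref{prop.edge} and Lemma~\ref{lem.descent}. So the total length of the runs indexed by $U$ weakly increases, and so does the sum of the parts indexed by $U$.

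On the other hand, $g(U)$ weakly decreases. For the old $U$, the $(t+1)$-st $1$ is unused. After its deletion, the two words differ by Knuth relations involving no $1$, so Lemma~\ref{lem.knuth} applies. Moving a starting point from $t$ to $t+1$ cannot then increase $g$.

All three quantities start at $\gamma(U)$, and $g(U)$ bounds the other two. Hence all three are constant, and each step just transposes two run lengths and two parts. Eventually $U$ is a final segment, and its runs consist exactly of the letters of its rows. Delete these runs.
\end{proof}

\begin{lemma}
\label{lem.records}
Let $R_1\cdots R_\ell$ be a run word of shape $\gamma$. Let $k_0<\dots<k_\rho=j$ be the indices $k\leqslant j$ such that $\gamma_k>\gamma_t$ for all $k<t\leqslant j$. Then $|R_j|\leqslant\gamma_{k_0}-\rho$.
\end{lemma}

\begin{proof}
By \eqref{eq.overtake}, row $k_a$ is always strictly longer than each later row up to $j$. Let $c_a$ be its length after $R_j$ has been read, so that $\gamma_{k_0}\geqslant c_0>\dots>c_\rho$. A letter $c_a+1$ in $R_j$ would be read while row $k_a$ has length $c_a$. It would bring that row or a later one to length $c_a+1$, and both are impossible. So $R_j$ is a subset of $[1,\gamma_{k_0}]$ that misses $c_1+1,\dots,c_\rho+1$.
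\end{proof}

\subsubsection{Sufficiency}

Let $v\neq v_0$ be rigid, with $w$, $t_k$ and $S_k$ as in \S\ref{sss.invariance}. We find a pair that violates \eqref{eq.criterion}.

A run word encodes a semistandard tableau whose weight is the vector of run lengths. There is only one tableau whose weight is a given rearrangement of its shape, so $w\neq\beta$. Let $k$ be least with $w_{t_k}\neq\beta_{t_k}$. By \eqref{eq.rows}, moving starting points to the left, we have $g_v(S)\geqslant\beta(S)$ for left-justified $S$. Since $g_v(S_k)=w(S_k)$, it follows that $w_{t_k}>\beta_{t_k}$.

Apply the $f_t$ within blocks until none applies, obtaining $u=R_1\cdots R_\ell$ of shape $\alpha$. By \eqref{eq.highest}, this takes each block from highest to lowest weight, so $|R_t|=w_{\bar t}$. Put
\[
U=\overline{S_{k-1}},\qquad j=\bar t_k,\qquad d=d^U=d^{S_{k-1}},\qquad H_t=|R_j|+d_j-d_t.
\]
We claim that
\begin{equation}
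\label{eq.below}
\alpha_t<H_t\qquad\text{for all $t\leqslant j$ outside $U$.}
\end{equation}
In the block of $j$ this holds because $\alpha_t\leqslant\alpha_j<|R_j|$. In an earlier block, let $t'$ be the first index outside $S_{k-1}$. Then $\alpha_t\leqslant\beta_{t'}\leqslant g_v(S_{k-1}+t')-w(S_{k-1})<H_t$ by Proposition~\ref{prop.invariance}(3).

We have $|R_t|=\alpha_t$ on $U$, and $g_u(U)\leqslant g_u(S_{k-1})=\alpha(U)$. Let $k_0<\dots<k_\rho=j$ be the indices of $[1,j]\setminus U$ whose part exceeds the parts at all later indices of this set. Lemmas~\ref{lem.delete} and~\ref{lem.records} give
\begin{equation}
\label{eq.squeeze}
\alpha_j<|R_j|\leqslant\alpha_{k_0}-\rho.
\end{equation}
For $1\leqslant a\leqslant\rho$, put $q_a=\alpha_{k_{a-1}}-\alpha_{k_a}\geqslant1$ and $p_a=d_{k_a}-d_{k_{a-1}}\geqslant1$. By \eqref{eq.squeeze}, some $q_a\geqslant2$. For the first such $a$, \eqref{eq.squeeze} and \eqref{eq.below} give
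\[
|R_j|\leqslant\alpha_{k_{a-1}}-(\rho-a+1)<|R_j|+\sum_{b\geqslant a}(p_b-1).
\]
So there are $a\leqslant b$ with $q_a\geqslant2$ and $p_b\geqslant2$. Choose such a pair with $b-a$ least. Then $p_a=\dots=p_{b-1}=1$ and $q_{a+1}=\dots=q_b=1$. Set
\[
i=k_{a-1},\qquad j'=k_b,\qquad m=b-a+1,\qquad p=d_{j'}-d_i>m,\qquad q=\alpha_i-\alpha_{j'}>m.
\]

There are $p-1$ blocks strictly between those of $i$ and $j'$ that are not contained in $U$. Counting from the right, the first $p_b-1$ have a part at most $\alpha_{j'}$. The others contain $k_{b-1},\dots,k_a$, with parts $\alpha_{j'}+1,\dots,\alpha_{j'}+m-1$. Hence $P(i,j')\geqslant p$. It remains to show that every chain from $i$ to $j'$ has fewer than $\min\{p,q\}$ steps.

If the chain avoids $U$, its second part is at most $\alpha_{k_a}=\alpha_{j'}+m-1$. So it has at most $m$ steps.

Otherwise, let $c<k$ be least such that $x=\bar t_c$ lies on the chain. Suppose the chain has $L_1$ steps before $x$ and $L_2$ steps after it, and put $d'=d^{S_{c-1}}$. Apply Proposition~\ref{prop.invariance}(3) to $v$ and the set $S_{c-1}+t_k$. Since $g_v\geqslant w$, this gives
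\[
\alpha_x+d'_x\geqslant|R_j|+d'_j.
\]
The indices of the chain lie in distinct blocks, and none lies in $\overline{S_{c-1}}$. So $d'_{j'}-d'_x\geqslant L_2$. Also $d'_j-d'_{j'}\geqslant d_j-d_{j'}$, because $S_{c-1}\subseteq S_{k-1}$. Therefore $\alpha_i\geqslant\alpha_x+L_1\geqslant H_{j'}+L_1+L_2$. Using \eqref{eq.below} at $i$ and at $j'$, we conclude that
\[
L_1+L_2\leqslant\alpha_i-H_{j'}<\min\{H_i-H_{j'},\ \alpha_i-\alpha_{j'}\}=\min\{p,q\}.
\]
Thus $(i,j')$ violates \eqref{eq.criterion}, and Theorem~\ref{thm.connected} is proved. \qed

\end{document}
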